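# Beyond the Kalai–Kleitman recurrence: a weighted induction for the diameter of polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a pointed $d$-dimensional polyhedron with $n$ facets has diameter at most $(n-d)^{\log_2 G_d}$, where $G_d=(\tfrac83\ln 2+o(1))\,d/(\ln d)^2$. The previous best constant was $4\ln 2$, due to Liu, Ge and Ye, who showed it to be optimal for their expansion of the Kalai–Kleitman recurrence. Our bound is smaller by a factor $(n-d)^{0.584\ldots-o(1)}$. The proof replaces the recurrence by a weighted inequality in which its coefficient $2$ effectively becomes $4/3$. We also improve the best bound in terms of $n-d$ alone by a superpolynomial factor.

## 1. Introduction

Let $\Delta_u(d,n)$ be the largest graph diameter of a pointed $d$-dimensional polyhedron with $n$ facets. Write $\lg=\log_2$.

### Previous results

Kalai and Kleitman [6] proved $\Delta_u(d,n)\le n^{\lg d+2}$ from the recurrence

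$$\Delta_u(d,n)\le \Delta_u(d-1,n-1)+2\,\Delta_u(d,\lfloor n/2\rfloor)+2. \tag{1}$$

Later work solved this recurrence more and more accurately, giving bounds $\Delta_u(d,n)\le (n-d)^{\lg G_d}$ valid for all $n\ge d$.

| Source | $G_d$ |
|---|---|
| Todd [11] | $d$ |
| Sukegawa [10] | $O(d/\ln d)$ |
| Liu, Ge and Ye [9] | $(4\ln2+o(1))\,d/(\ln d)^2$ |

The last bound is the best that we know of. Liu, Ge and Ye also proved that $4\ln 2$ cannot be lowered by counting the positive terms in their expansion of (1) more accurately. In terms of the excess $m=n-d$, they obtained

$$\Delta_u(d,n)\le m^{\frac12\lg m+O(1)}. \tag{2}$$

More recently, Benedetti and Menara [1] used the same type of recurrence to prove the bound

$$(m+1)\binom{\lfloor \lg (m+1)\rfloor+d-1}{d-1}-1 \tag{3}$$

for normal simplicial complexes. Larman-type bounds $O(2^dn)$ [8] become the better ones when $n$ is exponential in $d$. On the lower-bound side, OpenAI has reported polytopes of superpolynomial diameter (see the introduction of [3]). We do not use that result.

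### New results

**Theorem 1.** There is a sequence $G_d$ such that, for all $n\ge d\ge 4$,

$$\Delta_u(d,n)\le (n-d)^{\lg G_d},\qquad G_d=\Big(\frac83\ln 2+o(1)\Big)\frac{d}{(\ln d)^2}\quad(d\to\infty).$$

This lowers the exponent in the main theorem of [9] by $\lg(3/2)-o(1)$, uniformly in $n$.

**Theorem 2.** Let $\kappa=\lg(4\sqrt2\,e/3)=2.357\ldots$. Uniformly in $d$, as $m=n-d\to\infty$,

$$\Delta_u(d,n)\le m^{\frac12\lg m-\lg\lg m+\kappa+o(1)}.$$

Both theorems follow from one estimate for the maximum length $f(d,n)$ of a layered family. This quantity is defined in Section 2 and satisfies $\Delta_u(d,n)<f(d,n)$.

**Theorem 3.** For every $c>4/3$ there is $q_0$ such that, for all $n\ge d$ and all real $q$ with $q_0\le q\le \lg n$,

$$f(d,n)\le n^q\;2^{-q^2/2}\Big(\frac{\sqrt2\,e\,c}{q}\Big)^{q}\exp\Big(\frac{c\,d}{2^q}\Big).$$

For example, suppose that $d\to\infty$, $\lg d=o(\lg n)$ and $\lg n=o(d)$. Taking $2^q=cd/\lg n$ gives

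$$f(d,n)\le\Big(\big(\tfrac43+o(1)\big)\frac{e\,d}{\lg n}\Big)^{\lg n}.$$

In this range, (3) has the same form with $2$ in place of $4/3$.

The constant $4/3$ is the main contribution. We do not change the order $d/(\ln d)^2$ of $G_d$. The term $-\lg\lg m$ in Theorem 2 improves on (2), but it does not depend on the new inequality. Terms of this kind are familiar from de Bruijn's analysis of the binary partition recurrence [2].

### The idea

Arrange the vertices in layers according to their distance from a fixed vertex. Kalai and Kleitman remove an initial and a final segment of layers, each meeting at most half of the facets. Some facet meets all the remaining layers, and one passes to that facet.

This uses only one way of cutting the two ends. We average over all ways of dividing a fixed total cut between them. To profit from the averaging, we strengthen the induction hypothesis: each layer receives a weight depending on how many facets have been met so far, and we bound the total weight for a one-parameter family of weights at once.

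## 2. Layered families

We use the connected layer families of Eisenbrand, Hähnle, Razborov and Rothvoß [4].

Let $\mathcal L=(L_1,\dots,L_T)$ be a sequence of nonempty, pairwise disjoint collections of $d$-element subsets of a finite set. A set $S$ is *active* in $L_t$ if some member of $L_t$ contains $S$. We call $\mathcal L$ a *layered family of rank $d$ and length $T$* if, for every $S$, the indices $t$ at which $S$ is active form an interval, possibly empty.

The *support* of a sequence of layers is the union of all their members. Let $N_t$ be the size of the support of $L_1,\dots,L_t$, and let $M_t$ be the size of the support of $L_t,\dots,L_T$.

Let $f(d,n)$ be the maximum length of a layered family of rank $d$ whose support has at most $n$ elements, with $f(d,n)=0$ if $n<d$. Since the layers are disjoint, $f(d,n)\le 2^n$.

Three operations preserve layered families:

- restricting to consecutive layers;
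- reversing the order of the layers;
- taking a link: if an element $v$ is active in $L_s,\dots,L_t$, then the layers $\{F\setminus\{v\}:v\in F\in L_i\}$, for $s\le i\le t$, form a layered family of rank $d-1$.

The next lemma is standard [4, 6].

**Lemma 4.** For $n\ge d\ge1$:

(a) $\Delta_u(d,n)\le f(d,n)-1$;

(b) $f(d,n)\le f(d-1,n-1)+2f(d,\lfloor n/2\rfloor)$.

*Proof.* (a) By the usual perturbation argument, it suffices to consider simple polyhedra with at most $n$ facets (see [4, 7]). Label each vertex by the set of $d$ facets containing it. Group the labels by distance from one endpoint of a pair of vertices at maximum distance.

The vertices whose labels contain a given set $S$ are the vertices of a face, so they induce a connected graph. Distance changes by at most one along an edge, so $S$ is active on an interval. The length of this layered family is the diameter plus one.

(b) Remove the longest initial segment and the longest final segment that each have support of size at most $n/2$. If layers $L_s,\dots,L_t$ remain, then $N_s+M_t>n$. Some element is therefore active in all of them, and we take its link. ∎

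## 3. The weights

For $x,Y>0$, put

$$\omega_Y(x)=\min\Big\{\frac1Y,\ \frac{Y}{x^2}\Big\}.$$

This function is nonincreasing in $x$ and equals $1/Y$ for $x\le Y$. It also satisfies

$$\omega_Y(x)\le \frac1x,\qquad \omega_{\theta Y}(\theta x)=\theta^{-1}\omega_Y(x)\quad(\theta>0). \tag{4}$$

The key to the proof is the following mixture of these weights:

$$g(x)=\int_0^1 2y^2\,\omega_y(x)\,dy .$$

**Lemma 5.**

(a) If $x,x'>0$ and $xx'\le 1$, then $g(x)+g(x')\ge1$.

(b) Suppose that $x_1,\dots,x_k>0$ satisfy $\sum_i\omega_Y(x_i)\le B$ for every $Y>0$. Then, for every $Z>0$,

$$\sum_i g(x_i/Z)\le \tfrac23\,ZB .$$

*Proof.* For $x\ge1$,

$$g(x)=\int_0^1\frac{2y^3}{x^2}\,dy=\frac1{2x^2}.$$

For $x\le 1$,

$$g(x)=\int_0^x\frac{2y^3}{x^2}\,dy+\int_x^1 2y\,dy=1-\frac{x^2}{2}.$$

Thus $g$ is decreasing and $g(x)+g(1/x)=1$, which gives (a).

By (4), $\omega_y(x/Z)=Z\,\omega_{yZ}(x)$. Hence

$$\sum_i g(x_i/Z)=Z\int_0^1 2y^2\sum_i\omega_{yZ}(x_i)\,dy\le\tfrac23 ZB,$$

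which is (b). ∎

## 4. A comparison function

Fix constants

$$b>\tfrac43,\qquad A>\sqrt2\,b,\qquad 0<\gamma<1,$$

and choose $\xi>0$ so small that

$$e^{\xi(1+1/\gamma)}<\tfrac34\, b. \tag{5}$$

Let $p(x)=\lg(Ax/\lg x)$. Choose $x_0\ge4$ so large that, on $[x_0,\infty)$, the function $p$ is increasing and at least $1$, the function $p(x)/x$ is decreasing, and

$$\frac{p(x)}{x}\ge \sqrt2\,b\,2^{-p(x)},\qquad \frac{p(x)^2}{x}\le\frac{\xi}{2}. \tag{6}$$

The first inequality in (6) says that $p(x)\ge(\sqrt2\,b/A)\lg x$. It holds for large $x$ because $p(x)\sim\lg x$ and $A>\sqrt2\,b$.

Choose $q_1\ge\max\{p(x_0),\lg x_0\}$ such that $bq2^{-q}\le \xi/2$ for all $q\ge q_1$. The numbers $\xi$, $x_0$ and $q_1$ depend only on $b,A,\gamma$.

Now fix a real $q\ge q_1$, and define

$$\beta=b\,2^{-q},\qquad
r(x)=\begin{cases}p(x_0)\,x/x_0,&0\le x\le x_0,\\ \min\{p(x),q\},&x\ge x_0,\end{cases}\qquad
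h(x)=\exp\int_0^x\frac{r(z)}{z}\,dz .$$

The function $r$ is continuous and nondecreasing, and $r(x)/x$ is nonincreasing. Therefore $h$ is increasing and log-concave on $[0,\infty)$, with $h(0)=1$.

**Lemma 6.** Let $n\ge2x_0$ and $\eta=\beta+r(n)/n$. Then

$$1-e^{-\eta}>\frac43\;e^{r(n)\eta/\gamma}\;\frac{h(n/2)}{h(n)} .$$

*Proof.* We first show that

$$b\,\frac{h(n/2)}{h(n)}\le\eta. \tag{7}$$

For $n/2\le z\le n$ we have $p(z)\ge p(n)-\lg(n/z)$, and so $r(z)\ge r(n)-\lg(n/z)$. Integrating against $dz/z$ gives

$$\frac{h(n/2)}{h(n)}\le\sqrt2\cdot2^{-r(n)}. \tag{8}$$

There are three cases.

- If $p(n)\le q$, then $r(n)=p(n)$, and (7) follows from (8) and (6).
- If $p(n/2)\ge q$, then $h(n/2)/h(n)=2^{-q}$, and (7) follows from $\eta\ge\beta$.
- If $p(n/2)<q<p(n)$, then $r(n)=q$. By (6),
$$\frac qn>\frac12\cdot\frac{p(n/2)}{n/2}\ge\frac b{\sqrt2}\,2^{-p(n/2)}>\frac b{\sqrt2}\,2^{-q}.$$
Hence $\eta>(1+1/\sqrt2)\,b\,2^{-q}>\sqrt2\,b\,2^{-q}$, and (8) gives (7).

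Next, by (6) and the choice of $q_1$,

$$0<\eta\le r(n)\,\eta\le q\beta+\frac{p(n)^2}{n}\le\xi .$$

Using (5) and then (7), we conclude that

$$1-e^{-\eta}\ge\eta e^{-\eta}\ge\eta e^{-\xi}>\frac{4}{3b}\,\eta\, e^{\xi/\gamma}\ge\frac43\,e^{r(n)\eta/\gamma}\,\frac{h(n/2)}{h(n)}. \qquad ∎$$

## 5. The weighted inequality

Put

$$B(d,n)=2^{2x_0}\,e^{\beta d}\max\{n,1\}^{\gamma}.$$

**Proposition 7.** Let $(L_1,\dots,L_T)$ be a layered family of rank $d$ whose support has exactly $n$ elements. Then, for every $Y>0$,

$$\sum_{t=1}^T\omega_Y\big(h(N_t)\big)\le B(d,n).$$

*Proof.* Suppose not. Among all layered families for which the inequality fails for some $Y$, take one with $d+T$ minimal, and fix such a $Y$. Write

$$B=B(d,n),\qquad w_t=\omega_Y(h(N_t)),\qquad W_t=w_1+\dots+w_t,\qquad W_0=0 .$$

Thus $W_T>B$. Each $w_t$ is at most $1$ by (4), and $T\le2^n$, so $n>2x_0$. In particular $d\ge1$. Set

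$$\eta=\beta+\frac{r(n)}{n},\qquad \delta=1-e^{-\eta},\qquad H=h(n)\,e^{-r(n)\eta/\gamma}.$$

We will show that $\delta\le\frac43\,h(n/2)/H$, which contradicts Lemma 6.

**Step 1. If an element $v$ is active in $L_s,\dots,L_t$, then $w_s+\dots+w_t\le(1-\delta)B$.**

Consider the link of $v$ on these layers. Let $N_i'$ be the size of the support of its layers with indices $s,\dots,i$. Then $N'_i\le N_i-1$.

Let $\theta=e^{-r(n)/n}$. Since $(\ln h)'\ge r(n)/n$ on $[0,n]$, we have $h(N_i')\le\theta\, h(N_i)$. By (4) and monotonicity,

$$w_i=\theta\,\omega_{\theta Y}\big(\theta h(N_i)\big)\le\theta\,\omega_{\theta Y}\big(h(N_i')\big).$$

By minimality, the link satisfies the proposition. Therefore

$$w_s+\dots+w_t\le\theta\,B(d-1,n)=\theta e^{-\beta}B=(1-\delta)B .$$

**Step 2. A sliding pair of cuts.**

For $x\in[0,B]$, let $\tau(x)$ be the unique index with $W_{\tau(x)-1}\le x<W_{\tau(x)}$. For $u\in[0,\delta B]$, define

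$$s(u)=\tau(u),\qquad t(u)=\tau\big(u+(1-\delta)B\big).$$

Then $s(u)\le t(u)$, and the layers from $s(u)$ to $t(u)$ have total weight

$$W_{t(u)}-W_{s(u)-1}>(1-\delta)B.$$

By Step 1, no element is active in all of these layers. By the interval property, the supports of $L_1,\dots,L_{s(u)}$ and of $L_{t(u)},\dots,L_T$ are therefore disjoint. Since $d\ge1$, it follows that

$$1\le s(u)<t(u)\le T,\qquad N_{s(u)}+M_{t(u)}\le n .$$

As $h$ is increasing and log-concave,

$$h(N_{s(u)})\,h(M_{t(u)})\le h(n/2)^2. \tag{9}$$

**Step 3. The layers at the cuts have small weight:**

$$w_{s(u)}\le\frac1Y,\qquad w_{t(u)}\le\frac{Y}{H^2}. \tag{10}$$

The first bound holds for every layer. For the second, write $t=t(u)$. We claim that $N_t\ge e^{-\eta/\gamma}n$. This is clear if $t=T$. If $t<T$, minimality applied to $(L_1,\dots,L_t)$ gives

$$e^{-\eta}B<W_t\le B(d,N_t)=(N_t/n)^\gamma B,$$

which proves the claim. Since $r$ is nondecreasing,

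$$\ln\frac{h(n)}{h(N_t)}=\int_{N_t}^n\frac{r(z)}z\,dz\le r(n)\ln\frac n{N_t}\le\frac{r(n)\eta}{\gamma}.$$

Thus $h(N_t)\ge H$, and so $w_t\le Y/h(N_t)^2\le Y/H^2$.

**Step 4. Averaging over the cuts.**

Put

$$Z_1=\frac{Y}{H}\,h(n/2),\qquad Z_2=\frac HY\,h(n/2).$$

Then $Z_1Z_2=h(n/2)^2$. By (9) and Lemma 5(a), every $u\in[0,\delta B]$ satisfies

$$1\le g\Big(\frac{h(N_{s(u)})}{Z_1}\Big)+g\Big(\frac{h(M_{t(u)})}{Z_2}\Big). \tag{11}$$

For each index $i$, the sets $\{u:s(u)=i\}$ and $\{u:t(u)=i\}$ are intervals of length at most $w_i$. By (10), their lengths are at most $1/Y$ and $Y/H^2$, respectively. The first set is empty for $i=T$, and the second is empty for $i=1$. Integrating (11) over $u$ therefore gives

$$\delta B\le\frac1Y\sum_{i=1}^{T-1}g\Big(\frac{h(N_i)}{Z_1}\Big)+\frac{Y}{H^2}\sum_{i=2}^{T}g\Big(\frac{h(M_i)}{Z_2}\Big).$$

By minimality, the families $(L_1,\dots,L_{T-1})$ and $(L_T,\dots,L_2)$ satisfy the proposition. So, for every $Y'>0$,

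$$\sum_{i=1}^{T-1}\omega_{Y'}(h(N_i))\le B,\qquad\sum_{i=2}^{T}\omega_{Y'}(h(M_i))\le B .$$

Lemma 5(b) now yields

$$\delta B\le\frac1Y\cdot\frac23Z_1B+\frac Y{H^2}\cdot\frac23Z_2B=\frac43\cdot\frac{h(n/2)}{H}\,B .$$

This contradicts Lemma 6. ∎

## 6. Proofs of the theorems

### Proof of Theorem 3

Given $c>4/3$, choose $b,A,\gamma$ as in Section 4 with the additional property

$$2^\gamma A<\sqrt2\,c .$$

Then also $2^\gamma b<c$. In this proof, implied constants depend only on these choices.

Let $q\ge q_1$ and $n\ge2^q$. Apply Proposition 7 with $Y=h(n)$ to a family whose support has at most $n$ elements. Every layer then has weight $1/h(n)$, so

$$f(d,n)\le 2^{2x_0}\,n^\gamma e^{\beta d}\,h(n).$$

To estimate $h(n)$, use $r\le p$ on $[x_0,2^q]$ and $r\le q$ on $[2^q,n]$. The value $h(x_0)=e^{p(x_0)}$ does not depend on $q$. Substituting $z=2^u$ gives

$$\begin{aligned}
\lg h(n)&\le O(1)+\int_{\lg x_0}^{q}(u-\lg u+\lg A)\,du+q(\lg n-q)\\
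&=q\lg n-\frac{q^2}2+q\lg\frac{eA}{q}+O(1).
\end{aligned}$$

Hence

$$f(d,n)\le O(1)\cdot n^{q+\gamma}\,2^{-q^2/2}\Big(\frac{eA}q\Big)^q\exp\Big(\frac{bd}{2^q}\Big). \tag{12}$$

Now let $q_1+1\le q\le\lg n$, and apply (12) with $q-\gamma$ in place of $q$. We have

$$2^{-(q-\gamma)^2/2}\le2^{-q^2/2}\,2^{\gamma q},\qquad
\Big(\frac{eA}{q-\gamma}\Big)^{q-\gamma}\le O(q)\Big(\frac{eA}{q}\Big)^{q}.$$

Together with $2^\gamma b<c$, these give

$$f(d,n)\le O(q)\cdot n^q\,2^{-q^2/2}\Big(\frac{2^\gamma eA}{q}\Big)^q\exp\Big(\frac{cd}{2^q}\Big).$$

Since $2^\gamma A<\sqrt2\,c$, replacing $2^\gamma A$ by $\sqrt2\,c$ absorbs the factor $O(q)$ for all sufficiently large $q$. ∎

### Proof of Theorem 2

Define

$$F(n)=\max_d f(d,n),\qquad E(m)=\sup_d f(d,d+m),\qquad U_k(x)=x^{\frac12\lg x-\lg\lg x+k}\quad(x\ge2).$$

Apply Theorem 3 with $q=\lg n$. Since $d\le n$, the exponential factor is at most $e^c$. As $c>4/3$ is arbitrary,

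$$F(n)\le U_\kappa(n)\,n^{o(1)}. \tag{13}$$

Lemma 4(b) gives

$$f(d,d+m)\le f(d-1,d-1+m)+2f\big(d,\,d+\lfloor (m-d)/2\rfloor\big).$$

The last term vanishes for $d>m$. Thus $E(m)=\max_{d\le m}f(d,d+m)$ is finite and nondecreasing, with $E(0)=1$ and $E(1)=2$.

Fix $k>\kappa$, and choose $\sigma\in(0,1)$ with $\kappa+\lg(1+\sigma)<k$. Iterating the last inequality until the rank is at most $\sigma m$ gives

$$E(m)\le F\big(\lfloor(1+\sigma)m\rfloor\big)+2m\,E(m'),\qquad m'=\lfloor(1-\sigma)m/2\rfloor. \tag{14}$$

For fixed $\rho>0$ and fixed $j$, we have $U_j(\lfloor\rho m\rfloor)=U_j(m)\,m^{\lg\rho+o(1)}$. So, for all sufficiently large $m$, we have $m'\ge2$ and, using (13),

$$F\big(\lfloor(1+\sigma)m\rfloor\big)\le\tfrac12U_k(m),\qquad 2m\,U_k(m')\le\tfrac12U_k(m).$$

By (14) and induction, $E(m)\le C\,U_k(m)$ for all $m\ge2$, where $C\ge1$ is chosen to cover the finitely many smaller values of $m$. Since $k>\kappa$ was arbitrary, Lemma 4(a) completes the proof. ∎

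### Proof of Theorem 1

Fix $c'>c>4/3$, and define $q$ by

$$2^q=2c'\ln2\cdot\frac{d}{(\ln d)^2}.$$

Then $q=(1-o(1))\lg d$, and $q_0\le q\le\lg d$ for large $d$. We show that, for all sufficiently large $d$,

$$\Delta_u(d,n)\le(n-d)^q\qquad\text{for every } n\ge d. \tag{15}$$

*Case $n\ge2d$.* We have

$$\frac{cd}{2^q}=\frac c{c'}\cdot\frac{(\ln d)^2}{2\ln2},\qquad \ln\big(2^{q^2/2}\big)=(1-o(1))\frac{(\ln d)^2}{2\ln 2}.$$

Since $c<c'$, it follows that $2^{-q^2/2}\exp(cd/2^q)\le1$ for large $d$. Also $\sqrt2\,ec/q\le1/2$ for large $d$. Neither condition involves $n$. By Lemma 4(a) and Theorem 3,

$$\Delta_u(d,n)\le(n/2)^q\le(n-d)^q .$$

*Case $n<2d$.* Let $m=n-d<d$. If $m\le1$, then $\Delta_u(d,n)\le E(m)-1=m=m^q$. If $m\ge2$, the proof of Theorem 2 gives an absolute constant $C'$ with

$$\Delta_u(d,n)\le m^{\frac12\lg m+C'}.$$

For large $d$ we have $\frac12\lg d+C'\le q$, so (15) holds in this case too.

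As $c'$ decreases to $4/3$, the constant $2c'\ln2$ tends to $\frac83\ln 2$. Letting $c'$ tend to $4/3$ sufficiently slowly with $d$ gives the required $G_d$ for all large $d$. For the finitely many remaining dimensions, take $G_d=d$, which is admissible by Todd's bound $\Delta_u(d,n)\le(n-d)^{\lg d}$ [11]. ∎

## 7. Two remarks

**Generality.** Convexity enters the asymptotic bounds only through Lemma 4(a). They therefore hold for all connected layer families. In particular, they hold for the dual graphs of normal simplicial complexes, the setting of [1, 5].

**The mixture in Lemma 5 is optimal for these weights.** Let $\nu$ be the measure on $(0,\infty)$ with density $1/2$ on $(0,1)$, an atom of mass $1/3$ at $1$, and density $1/(2x^2)$ on $(1,\infty)$. It has total mass $4/3$ and is invariant under $x\mapsto1/x$. Direct integration gives

$$\int\omega_y\,d\nu=1\quad(y\le1),\qquad \int\omega_y\,d\nu=\frac4{3y}-\frac1{3y^2}\le1\quad(y\ge1).$$

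Suppose that $g_1,g_2$ are nonnegative mixtures of the weights $\omega_y$ with $g_1(x)+g_2(1/x)\ge1$ for all $x$. Integrating against $\nu$ shows that their total mixing mass is at least $4/3$. So a different choice of mixtures in Step 4 cannot lower the constant.
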